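# A direct proof of the Dasbach–Lowrance theorems on Khovanov homology of ribbon graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasbach and Lowrance proved that the Khovanov homology of a link is that of its all-A ribbon graph, and that the reduced Khovanov homology of a ribbon graph is computed by a complex generated by its spanning quasi-trees. We give short, self-contained proofs of both theorems over ℤ. The first follows from one remark about orientations. For the second, we number the crossings outward from a base point. An explicit involution then pairs off all generators except one for each quasi-tree, and the corresponding block of the differential is triangular. Neither proof uses induction on the diagram, Reidemeister moves, mapping cones or spectral sequences.

## 1. Introduction

### Definitions

Record an oriented ribbon graph $G$ by the oriented boundary circles of its vertex discs, with a pair of marked points for each edge. To **switch** an edge, cut the circles at its two points and join the incoming end at each point to the outgoing end at the other. This is what attaching the band of that edge does to the boundary. So the boundary of the spanning subgraph with edge set $S$ is the family of circles $G_S$ obtained by switching the edges in $S$. We call $S$ a **state**, and a **quasi-tree** if $G_S$ is a single circle.

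A **generator** is a state $S$ with a label $1$ or $x$ on each circle of $G_S$. Its bidegree is

$$(i,j)=\bigl(|S|,\ |S|+\#\{\text{labels }1\}-\#\{\text{labels }x\}\bigr).$$

The complex $C(G)$ is the free abelian group on the generators, with differential $d=\sum_{e\notin S}\pm d_e$. The map $d_e$ switches $e$, which merges two circles or splits one. It acts on the labels of those circles by

$$m(a\otimes b)=ab \qquad\text{or}\qquad \Delta(a)=a\otimes x+ax\otimes 1 \qquad (x^2=0),$$

and it keeps all other labels. The signs are any choice that makes the squares of the cube of states anticommute.

Fix a base point on a circle, away from the marked points. The reduced complex $\widetilde C(G)$ is the subcomplex in which the base circle has label $x$. That label is then not counted in $j$.

The Khovanov complexes $CKh(D)$ and $\widetilde{CKh}(D)$ of a link diagram $D$ are defined by the same formulas and signs [Kh]. In place of $G_S$ one uses the Kauffman state $D_S$, which has B-smoothings at the crossings in $S$ and A-smoothings elsewhere. One then shifts the bidegree by $[-n_-]\{n_+-2n_-\}$, where $n_\pm$ counts the positive and negative crossings.

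The **all-A ribbon graph** $\mathbb D$ of $D$ has the circles of $D_\emptyset$. Each crossing gives an edge, with one marked point on each strand of its A-smoothing. A circle is oriented counterclockwise exactly when it lies inside an even number of other circles.

### The theorems

The two main theorems of Dasbach and Lowrance [DL, Theorems 1.1 and 1.2] follow by taking homology in these statements.

**Theorem A.** *For every link diagram $D$,*

$$C(\mathbb D)[-n_-]\{n_+-2n_-\}=CKh(D),\qquad \widetilde C(\mathbb D)[-n_-]\{n_+-2n_-\}=\widetilde{CKh}(D).$$

*The same holds for virtual diagrams whose all-A ribbon graph is orientable, with the complexes defined as above (as in [DL, §5]).*

**Theorem B.** *Let $G$ be a connected oriented ribbon graph. Then $\widetilde C(G)$ is the direct sum of a contractible complex and a free complex with one generator for each quasi-tree. The same holds for $C(G)$, with two generators for each quasi-tree.*

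Connectedness is also assumed in [DL, §7], and it is necessary: two isolated vertices have nonzero homology and no quasi-tree.

### Previous proofs

In [DL], Theorem A is proved by induction on $|S|$, with separate cases for merges and splits. The underlying correspondence between state circles and boundary circles was already used for the Kauffman bracket [DFKLS, CV, Ch]. Chmutov and Voltz obtain it by tracing the two families of curves.

For links, the spanning tree model is due to Wehrli [We] and to Champanerkar and Kofman [CK]. It was restated in terms of quasi-trees in [CKS1], and Manturov [Ma] noted that it extends to virtual links. The shortest proof I know is Wehrli's, which [DL] adapts to ribbon graphs. It has four stages:

1. Build a resolution tree by smoothing non-nugatory crossings.
2. Show that its leaves are twisted unknots and correspond to the one-circle states.
3. Reduce each leaf using invariance under the first Reidemeister move.
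4. Reassemble the complex using a lemma on mapping cones.

The proof in [CK] and the discrete Morse theory proof of Banerjee, Chakraborty and Das [BCD] also pass through the twisted unknots. They reassemble the complex using a partial order on spanning trees.

### What is new

The theorems are not new. For Theorem A the gain is modest: one remark about orientations identifies the two cubes outright, so the induction and its cases disappear.

The main contribution is the proof of Theorem B, which replaces the four stages by one involution on the original generators. The cancellation technique is known. It is Gaussian elimination, as in Bar-Natan's scanning algorithm [BN], and the pairing is of the lexicographic kind studied by Kelomäki [Ke]. Kelomäki and Schütz [KS] use related cancellations to bound the ranks of Khovanov homology by binomial coefficients. What I have not found in the literature is that an outward numbering leaves unpaired exactly one reduced generator per quasi-tree, and so proves the model directly.

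Sections 2 and 3 prove Theorems A and B from the definitions, quoting no result. Section 4 is a supplement that recovers the grading formula of [DL, §7] for every ordering of the edges.

## 2. Proof of Theorem A

Shade the points of the plane that are enclosed by an odd number of circles of $D_\emptyset$. The orientation rule says that every circle has the shading on its left. The two strands of an A-smoothing border the same region between them, so **they run in opposite directions**. The B-smoothing therefore joins the incoming end of each strand to the outgoing end of the other. That is, it is the switch.

Hence $D_S=\mathbb D_S$ for every $S$: they consist of the same arcs, joined in the same way, with the same base point. The two complexes are built from these circles by the same formulas, so they are equal after the shift.

For a virtual diagram, $\mathbb D$ is defined by capping the circles of $D_\emptyset$ with discs and attaching, at each classical crossing, the small planar rectangle between the two strands. The strands are opposite sides of this rectangle. So any orientation of $\mathbb D$ again makes them run in opposite directions, and the same argument applies. ∎

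## 3. Proof of Theorem B

Identify the two marked points of each edge of $G$. The circles become a connected directed graph $\Gamma$, the medial graph of $G$. We call its vertices **crossings**; they correspond to the edges of $G$. Each crossing has two incoming and two outgoing ends, and a state chooses one of the two ways to pair them.

Add the base point to $\Gamma$ as a vertex numbered $0$. Number the crossings $1,\dots,n$ in order of increasing distance from $0$, ignoring directions. We use only this consequence:

$$\text{every crossing has a neighbour with a smaller number.}\tag{$*$}$$

The argument is the same for the reduced and unreduced complexes. Write $C$ for either.

### Step 1. Detours

In a given state, a **detour at $k$** is a segment of a circle that leaves the crossing $k$ and returns to $k$, meeting only vertices larger than $k$ in between. The detours at $k$ depend only on the state at crossings larger than $k$. There is at most one, because two would occupy all four ends at $k$, contrary to $(*)$.

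Call $k$ **active** if it has a detour. One pairing at $k$ then closes the detour into a circle, and the other splices it into the remaining strand. Call $k$ **closed** or **open** accordingly.

**(a)** *The circles other than the base circle are exactly the closed detours.*

Indeed, let $k$ be the least vertex on such a circle. Its visits to $k$ cut it into detours at $k$, and there is only one of these.

**(b)** *Switching an active crossing $k$ exchanges open and closed at $k$. It does not change whether any other crossing $l$ is inactive, open or closed.*

For $l>k$ this is immediate. For $l<k$, follow the state from an outgoing end at $l$ to the next vertex that is at most $l$. The switch can only insert or remove the detour at $k$ along the way, so we arrive at the same end as before.

By (a), the quasi-trees are the states in which every active crossing is open. By (b), switching all active crossings is a bijection from the quasi-trees to the states in which every active crossing is closed.

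### Step 2. The involution

A generator with state $S$ is **settled** at an active crossing $k$ if $k$ is closed and its detour has label

$$x\ \text{ when } k\notin S,\qquad 1\ \text{ when } k\in S.$$

Otherwise it is **unsettled** at $k$. A generator is **critical** if it is settled at every active crossing. By Step 1, a critical generator is specified by a quasi-tree and the label of the base circle. So there is one per quasi-tree in the reduced complex, and there are two in the unreduced complex.

Since a detour at $l$ meets no smaller crossing, we have:

**(c)** *Switching a crossing $e$ and relabelling only circles through $e$ does not change whether a crossing $l>e$ is inactive, settled or unsettled.*

For a noncritical generator $u$, let $k(u)$ be the largest crossing at which it is unsettled. Define $u^*$ by switching $k(u)$, with labels as follows.

- If the detour was closed, the circle that absorbs it keeps its own label.
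- If the detour was open, it splits off with the label that leaves $k(u)$ unsettled. The rest of its circle keeps the old label.

All other labels are unchanged. In particular, the base circle keeps its label. By (c), $k(u^*)=k(u)$, and so $u^{**}=u$.

Let $P$ be the set of noncritical generators $u$ whose state does not contain $k(u)$, and let $Q=\{u^*:u\in P\}$. The generators are partitioned into $P$, $Q$ and the critical ones.

### Step 3. The block of $d$ from $P$ to $Q$ is triangular

Order $Q$ by increasing $\sum_{e\in S}2^e$. Order generators with the same state by decreasing $k(\cdot)$, and break the remaining ties arbitrarily. We claim that for $u\in P$,

$$du=\pm u^*+(\text{terms later than }u^*\text{ in }Q)+(\text{terms outside }Q).$$

Put $k=k(u)$ and consider $d_eu$.

- **$e<k$.** By (c), every term $v$ has $k(v)=k$. Its state still omits $k$, so $v\in P$.
- **$e>k$.** Since $2^e>2^k$, any term in $Q$ is later than $u^*$.
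- **$e=k$.** Write the detour as the second tensor factor. If it is closed in $u$, its label is $1$, and $m(a\otimes1)=a$ gives $d_ku=u^*$. If it is open, the first term of $\Delta(a)=a\otimes x+ax\otimes1$ gives $u^*$. The second term, if nonzero, has the same state and is settled at $k$. By (c) it is also settled at every larger active crossing. So if it lies in $Q$, it is later than $u^*$.

This proves the claim. The block $\varphi:\mathbb ZP\to\mathbb ZQ$ of $d$ is thus triangular with diagonal entries $\pm1$, and is invertible over $\mathbb Z$.

### Step 4. Cancellation

Since $\varphi$ is invertible, replacing $Q$ by $dP$ gives another basis of $C$. Hence

$$B=\mathbb ZP\oplus d(\mathbb ZP)$$

is a contractible subcomplex, and the critical generators form a basis of $C/B$.

To split off $B$, define $h:C\to C$ to be $\varphi^{-1}$ on $Q$ and zero on all other generators. The chain map $dh+hd$ preserves bidegree and takes values in $B$. It is the identity on $P$, hence also on $dP$. It is therefore a retraction onto $B$, and $C\cong B\oplus C/B$. ∎

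### Degrees and homological width

For a quasi-tree $T$, let $ia(T)$ and $ea(T)$ count the active crossings in $T$ and outside $T$, and put $a(T)=ea(T)-ia(T)$. To form its critical generator, we remove the former from $T$ and add the latter. Each removal creates a circle labelled $x$, and each addition creates one labelled $1$. So the reduced generator has bidegree

$$(i,j)=\bigl(|T|+a(T),\ |T|+2a(T)\bigr).\tag{1}$$

The two unreduced generators have bidegrees $(i,j\pm1)$.

In particular, $j/2-i=-|T|/2$. Euler's formula gives $|T|=|V(G)|-1+2g(T)$, where the genus satisfies $0\le g(T)\le g(G)$. Thus the reduced homology has width at most $g(G)+1$, which is [DL, Theorem 1.3].

**Example.** Take one vertex whose half-edges, read from the base point, are $1,2,3,1,2,3$. In every state, $1$ is the only active crossing. The quasi-trees $\emptyset,\{1,2\},\{1,3\},\{2,3\}$ have bidegrees $(1,2),(1,0),(1,0),(3,4)$. This agrees with [DL, §9].

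## 4. Supplement: activities for an arbitrary edge order

Given a quasi-tree $T$, join the two visits of the circle $G_T$ to each crossing by a chord. Given also an order on the edges, Champanerkar, Kofman and Stoltzfus [CKS2] call an edge active if its chord crosses no chord of a smaller edge. We call this **chord-active**. Substituting $|T|=|V(G)|-1+2g(T)$ in the next statement gives the grading formula of [DL, §7].

**Proposition C.** *For any order on the edges, the decomposition in Theorem B can be chosen so that (1) holds with $ia$ and $ea$ counting chord-active edges.*

*Proof.* First suppose the order satisfies $(*)$. We show that the two notions of activity agree. The chord of $k$ cuts $G_T$ into two sides; let $\sigma$ be the side without the base point. If $\sigma$ is a detour, no smaller chord crosses that of $k$. Otherwise, let $l<k$ be the least crossing on $\sigma$. By $(*)$ it has a smaller neighbour, which is not on $\sigma$. So the other side also visits $l$, and the chords of $l$ and $k$ cross.

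Now take any order. By Step 4, it suffices to find disjoint sets of generators $P,Q$ with an invertible block, such that the remaining generators correspond to the quasi-trees with the required degrees. We induct on the number of edges, using deletion and contraction as in [We, DL].

For an edge $e$, let $G_0$ be obtained by forgetting its marked points, and $G_1$ by switching $e$ and then forgetting them. A quasi-tree $T$ gives a one-circle state of one of these ribbon graphs, which is therefore connected. The other has a state whose two circles are the sides of the chord of $e$. It is connected exactly when another chord crosses that chord. So the chord of $e$ is crossed exactly when $G_0$ and $G_1$ are both connected, a condition independent of $T$.

If no chord is crossed, every edge is chord-active in every order, and the first paragraph applies.

Otherwise, let $e$ be the largest edge whose chord is crossed. In every quasi-tree this chord crosses only smaller chords. So $e$ is never chord-active, and erasing its chord changes the activity of no other edge.

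The generators of $C(G)$ are those of $C(G_0)$ and $C(G_1)[1]\{1\}$. The differential is block triangular, with the differentials of these two complexes on the diagonal, using the inherited signs. The quasi-trees divide in the same way, with $|T|$ dropping by one in $G_1$, which accounts for the shift. The unions of the sets $P$ and of the sets $Q$ for $G_0$ and $G_1$ therefore have the required properties. The reduced case is identical. ∎
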